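# Δ-points in the spaces $h_{\mathcal A,p}$: a proof by a minimal set of coordinates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abrahamsen, Lima and Martiny proved that for every adequate family $\mathcal A$ and every $1<p<\infty$, neither $h_{\mathcal A,p}$ nor its dual has a Δ-point. We give a one-page proof from the definitions. Its key step is to take a smallest set of coordinates whose deletion lowers the norm of the given vector. The proof works for every space with a 1-unconditional basis and a strictly monotone dual norm. We also give a short direct proof of the case $p=1$ for families of finite sets.

## 1. Introduction

All spaces are real. We write $B_E$ and $S_E$ for the unit ball and unit sphere of $E$. A *slice* of $B_E$ is a nonempty set $\{y\in B_E:\varphi(y)>c\}$ with $\varphi\in E^*$ and $c\in\mathbb R$. A point $x\in S_E$ is a *Δ-point* [2] if $\sup_{y\in S}\|x-y\|=2$ for every slice $S$ containing $x$.

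A family $\mathcal A$ of subsets of $\mathbb N$ is *adequate* if it contains the singletons, is closed under taking subsets, and is closed in $\{0,1\}^{\mathbb N}$. The space $h_{\mathcal A,p}$ is the completion of the finitely supported sequences under the norm
$$\|x\|=\sup_{A\in\mathcal A}\Big(\sum_{i\in A}|x_i|^p\Big)^{1/p}.$$
The unit vectors $(e_i)$ form a 1-unconditional basis of this space.

The main theorem of Abrahamsen, Lima and Martiny [3, Theorem 3.1] is the following.

**Theorem A.** *If $\mathcal A$ is adequate and $1<p<\infty$, then neither $h_{\mathcal A,p}$ nor $h_{\mathcal A,p}^*$ has a Δ-point.*

It has a companion for $p=1$.

**Theorem B.** *If $\mathcal A$ is an adequate family of finite sets, then neither $h_{\mathcal A,1}$ nor $h_{\mathcal A,1}^*$ has a Δ-point.*

In [3], the dual half of Theorem B is proved for spreading families, while for other families only Daugavet points (a special kind of Δ-point) are excluded. The full statement is due to [1]. Together, Theorems A and B contain all the results of [3] on the absence of Δ-points and Daugavet points in these spaces.

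### Previous proofs

I know of three routes to Theorem A.

1. **Minimal norming sets** [3]. This proof uses the theory of minimal norming sets of Abrahamsen, Lima, Martiny and Troyanski [5, Lemmas 2.7, 2.8, 2.10, 2.11, 2.14]. For the space it also uses the uniform convexity of $\ell_p$. For the dual it shows that the basis is shrinking and then computes in the bidual.

2. **Asymptotic geometry.** Abrahamsen, Lima, Martiny and Perreau [4, Theorem 3.7] showed that asymptotically uniformly smooth spaces have no Δ-points, which covers $h_{\mathcal A,p}$. Veeorg [6, Section 2] simplified their method and extended it to duals. From a Δ-point of $X$ or $X^*$ she recursively constructs infinite separated sequences in thin weak\* slices of $B_{X^*}$. An asymptotic smoothness estimate shows that these slices have small measure of noncompactness, which is a contradiction. This is the shortest earlier route that I know.

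3. **Duality** [1, Section 5]. Abrahamsen, Aliaga, Lima, Martiny, Perreau, Procházka and Veeorg showed that a Δ-point in $X$ or $X^*$ produces a weak\* super Δ-point in $X^*$. They ruled this out when $X$ has a shrinking $k$-unconditional basis with $k<2$. This gives Theorems A and B once the bases are shown to be shrinking.

### What is new

The contribution is the proof of Theorem A in Section 2. For each unit vector it writes down a slice and bounds the distance on that slice directly. It uses no compactness, infinite recursion, uniform convexity, asymptotic moduli or shrinking bases. The only theorem it needs is the existence of norming functionals.

The new step is the minimal choice of a finite set in Step 4. This choice lets the same one-coordinate inequality settle both the space and its dual. The argument proves the following criterion, whose conclusion about $X$ appears to be new.

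**Theorem C.** *Let $X$ have a 1-unconditional basis $(e_i)$ with coordinate functionals $(e_i^*)$. Suppose that*
$$\|f-f(e_i)e_i^*\|<1\qquad\text{whenever } f\in S_{X^*}\text{ and } f(e_i)\ne0. \tag{SM}$$
*Then neither $X$ nor $X^*$ has a Δ-point.*

The remaining ingredients have precedents, and all are proved here. The inequality in Step 2 comes from the proofs of [5, Proposition 2.12 and Lemma 2.14]. The one-coordinate slice in Step 3 appears in [5, Theorem 2.17]. Property (SM) for $h_{\mathcal A,p}$ is obtained in [3] through the bidual. Slices defined by sums of norming functionals are used in [3, 4, 5].

## 2. Proof of Theorems A and C

Let $X$ have a 1-unconditional basis $(e_i)$. The coordinates of $f\in X^*$ are $f_i=f(e_i)$. For a finite set $F$ and a vector $x$ in $X$ or $X^*$, let $P_Fx$ agree with $x$ on $F$ and vanish elsewhere. Write $P_i=P_{\{i\}}$.

Multiplying coordinates by numbers in $[-1,1]$ does not increase the norm in $X$. By taking adjoints, the same holds in $X^*$.

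Step 1 reduces Theorem A to Theorem C, and Steps 2–4 prove Theorem C.

**Step 1. For $p>1$, the space $X=h_{\mathcal A,p}$ satisfies (SM).**

For $y\in B_X$ and $s\in\mathbb R$, the definition of the norm gives
$$\|y-P_iy+se_i\|\le(1+|s|^p)^{1/p}\le 1+|s|^p.$$
Apply $f\in S_{X^*}$ to this vector and take the supremum over $y$:
$$\|f-P_if\|+sf_i\le 1+|s|^p.$$
If $f_i\neq0$, then $sf_i>|s|^p$ for small $s$ of the same sign as $f_i$. Hence $\|f-P_if\|<1$.

**Step 2. Cancellation.**

Let $E$ be $X$ or $X^*$. Let $x,y\in B_E$ and $0<t\le1$, and let $F$ be a finite subset of the support of $x$. Then
$$y_i/x_i\ge t\ \text{ for all } i\in F\quad\Longrightarrow\quad \|x-y\|\le 2-t\big(1-\|x-P_Fx\|\big). \tag{1}$$
To see this, write
$$x-y=(1-t)x+t(x-P_Fx)-(y-tP_Fx).$$
The vector $y-tP_Fx$ has norm at most 1, because it is obtained from $y$ by multiplying each coordinate $i\in F$ by $1-tx_i/y_i\in[0,1]$. The triangle inequality gives (1).

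**Step 3. $X^*$ has no Δ-point.**

Let $f\in S_{X^*}$ and pick $i$ with $f_i\ne0$. The slice $\{g\in B_{X^*}:g_i/f_i>\frac12\}$ contains $f$. By (1) and (SM), every $g$ in it satisfies
$$\|f-g\|\le 2-\tfrac12\big(1-\|f-P_if\|\big)<2.$$
The bound does not depend on $g$, so $f$ is not a Δ-point.

**Step 4. $X$ has no Δ-point.**

Let $x\in S_X$. Since $(e_i)$ is a basis, some finite set $F$ satisfies $\|x-P_Fx\|<1$. **Choose such an $F$ of least cardinality**, and put $z=x-P_Fx$. Note that $F\neq\emptyset$.

Let $i\in F$. By minimality, the vector $z+x_ie_i=x-P_{F\setminus\{i\}}x$ has norm 1. Take $f^i\in S_{X^*}$ with $f^i(z+x_ie_i)=1$. We may set the coordinates of $f^i$ in $F\setminus\{i\}$ to zero, since this preserves that value and does not increase the norm. Then
$$f^i(x)=1\qquad\text{and}\qquad 0<f^i_i\,x_i\le1,$$
because $f^i_i\,x_i=1-f^i(z)\ge1-\|z\|$ and $\|x_ie_i\|\le1$.

By (SM) and the finiteness of $F$, there is $t\in(0,\frac12]$ with $\|f^i-P_if^i\|\le1-2t$ for all $i\in F$. The slice
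$$S=\Big\{y\in B_X:\ \sum_{i\in F}\big(1-f^i(y)\big)<t\Big\}$$
contains $x$. Let $y\in S$. All terms of the sum are nonnegative, so for each $i\in F$,
$$1-t<f^i(y)\le f^i_i\,y_i+1-2t.$$
Thus $f^i_i\,y_i>t$. Dividing by $f^i_i\,x_i\in(0,1]$ gives $y_i/x_i>t$. By (1),
$$\sup_{y\in S}\|x-y\|\le2-t(1-\|z\|)<2.$$
So $x$ is not a Δ-point. ∎

## 3. Proof of Theorem B

For $p=1$ property (SM) can fail, so a separate argument is needed. We follow the strategy of [1], which is to produce functionals that converge weak\* but stay far from their limit. The recursion for the dual is adapted from Veeorg [6, Propositions 2.1 and 2.3].

The simplification here is to work only with signed indicators of members of $\mathcal A$. Their limits are finitely supported, so we need neither the shrinking property used in [1] nor the polyhedrality and convex series representations used in [3].

Let $\mathcal A$ be an adequate family of finite sets, let $X=h_{\mathcal A,1}$, and put
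$$K=\big\{u\in\{-1,0,1\}^{\mathbb N}:\operatorname{supp}u\in\mathcal A\big\}.$$
Then $K$ is a countable subset of $B_{X^*}$, and $\|x\|=\sup_{u\in K}u(x)$ for every $x\in X$.

**Lemma.** *Every sequence $(u_n)$ in $K$ has a subsequence that converges pointwise on $X$ to some $u\in K$ and along which $\|u-u_n\|\le1$.*

*Proof.* Pass to a coordinatewise convergent subsequence. Its limit $u$ lies in $K$ because $\mathcal A$ is closed. Convergence holds at every point of $X$, since $K$ is bounded and finitely supported vectors are dense. The support of $u$ is finite, so eventually $u_n$ agrees with $u$ on it. Then $u_n-u$ is $u_n$ with some coordinates set to zero, and so has norm at most 1. ∎

**The space.** Suppose that $x$ is a Δ-point of $X$. The countable set $\{v\in K:v(x)=1\}$ is nonempty, by the Lemma applied to a norming sequence for $x$. List it as $v_1,v_2,\dots$, allowing repetitions. For each $n$, the slice
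$$\Big\{y\in B_X:\sum_{k\le n}\big(1-v_k(y)\big)<\tfrac12\Big\}$$
contains $x$. Hence there are $y_n$ in this slice and $u_n\in K$ with $u_n(x-y_n)>2-2^{-n}$. In particular, $u_n(x)\to1$ and $u_n(y_n)<-\frac12$.

Let $u$ be the limit given by the Lemma. Then $u(x)=1$, so $u=v_k$ for some $k$. For all $n\ge k$ we have $u(y_n)>\frac12$, and therefore $(u-u_n)(y_n)>1$. This contradicts the Lemma.

**The dual.** Suppose that $f$ is a Δ-point of $X^*$. We construct $y_n\in B_X$ and $u_n\in K$ such that
$$f(y_n)>1-5^{-n},\qquad u_n(y_n)<-\tfrac12,\qquad u_n(y_k)>\tfrac12\quad(k<n). \tag{2}$$
Given $y_1,\dots,y_{n-1}$, the slice
$$\Big\{g\in B_{X^*}:\sum_{k<n}\big(1-g(y_k)\big)<\tfrac14\Big\}$$
contains $f$, because $\sum_{k\ge1}5^{-k}=\frac14$. (For $n=1$ it is the whole ball.) Hence there are $g$ in this slice and $y_n\in B_X$ with $(f-g)(y_n)>2-5^{-n}$. Then $f(y_n)>1-5^{-n}$ and $g(y_n)<-\frac34$, so
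$$g(y_1+\dots+y_{n-1}-y_n)>n-\tfrac12.$$
Since $K$ is norming, some $u_n\in K$ satisfies the same inequality in place of $g$. The $n$ numbers $u_n(y_1),\dots,u_n(y_{n-1}),-u_n(y_n)$ are each at most 1, so each exceeds $\frac12$. This gives (2).

Let $u$ be the limit given by the Lemma. By (2), $u(y_k)\ge\frac12$ for every $k$. Therefore $(u-u_n)(y_n)>1$ for every $n$, which contradicts the Lemma. ∎

## 4. Remarks

**Why minimality matters.** Every finite $F\subseteq\operatorname{supp}x$ with $\|x-P_Fx\|<1$ gives, by (1), a relative weak neighbourhood of $x$ on which the distance to $x$ stays away from 2. The difficulty is to fit a slice containing $x$ inside that neighbourhood.

For a general $F$ this is impossible. In $c_0$, take $x=e_1+\frac12e_2+\frac12e_3$ and $F=\{1,2,3\}$. Every slice containing $x$ contains $e_1+e_2$ or $e_1+e_3$, and each of these vanishes somewhere on $F$. Minimality ensures that every coordinate in $F$ is used by a functional that norms $x$.

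**Stronger conclusions.** Every slice of $B_X$ used above is defined by a functional attaining its norm at $x$, and every slice of $B_{X^*}$ is a weak\* slice. In the terminology of [1], the proofs therefore exclude $\mathfrak D$-points in $X$ and weak\* Δ-points in $X^*$. These are the conclusions that [1] obtains for these spaces.

**Scope of Theorem C.** Let $X$ have a normalized 1-unconditional basis and let $\varepsilon>0$. The formula
$$\|f\|'=\|f\|+\varepsilon\sum_i2^{-i}|f_i|$$
defines a weak\* lower semicontinuous equivalent norm on $X^*$. It is therefore dual to a $(1+\varepsilon)$-equivalent norm on $X$. The basis remains 1-unconditional, and (SM) holds because
$$\|f-P_if\|'\le\|f\|'-\varepsilon2^{-i}|f_i|.$$
So in the new norm neither $X$ nor $X^*$ has a Δ-point.

For $X=c_0\oplus_1\ell_1$, the basis is neither shrinking nor boundedly complete, and no equivalent norm is asymptotically uniformly smooth. Thus Theorem C also covers spaces outside the hypotheses of the results on asymptotic smoothness and unconditional bases quoted in Section 1.
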